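# Time-Dependent Heavy Quark Potential at Large Separation from the Holographic Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the time dependence of the thermal Wilson loop in strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills theory at large quark–antiquark separation $r$. Two complex static strings have been proposed for the potential in this regime: the root of Albacete, Kovchegov and Taliotis, and a horizon-touching saddle recently argued to dominate because it is less damped. We show that they are the first two members of an infinite tower whose damping rates tend to zero at every $r$, so that no least damped saddle exists. We then solve the Euclidean problem instead. The term of $\ln W$ linear in $r$ is a lemniscatic elliptic function of the time $\tau$, and we obtain it including the one-loop string correction. Continued to $\tau=1/2T+it$, with no choice of root, it gives an absorptive potential that grows from zero and reaches $-i\frac{\pi}{2}\sqrt\lambda\,T^2r$ at $t=1/2T$. Under one stated matching assumption, the worldsheet then settles on the original root and not on the horizon-touching one.

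---

The potential between a heavy quark and an antiquark governs the survival of quarkonia in a quark-gluon plasma. In real time it is complex [1]: its real part describes screening, and its imaginary part the decay of the color-singlet state. At strong coupling it can be studied with the AdS/CFT correspondence, but its form at large separation is still unsettled there.

The vacuum potential of $\mathcal N=4$ supersymmetric Yang-Mills (SYM) theory was obtained by Maldacena from a U-shaped string [2]. At temperature $T$ this string exists only up to $r_c=0.870/\pi T$ [3]. Albacete, Kovchegov and Taliotis (AKT) continued it to complex coordinates and found a linearly growing imaginary part and a $1/r^4$ real tail [4]. They chose their root by continuity and unitarity, and left open both its derivation and the quantum corrections. Absorptive parts have also been estimated from worldsheet fluctuations [5] and from trial surfaces for the Euclidean loop [6].

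Most recently, Craft and Scheihing-Hitschfeld found a second static saddle $V^+$, which touches the horizon [7]. It is less damped than the AKT root at large $r$, and they concluded that it dominates there, which multiplies the tail by 16. To our knowledge, one-loop corrections to the thermal potential are known only for $r<r_c$ [8].

Below we first show that comparing damping rates cannot select a static saddle. We then calculate the Wilson loop at finite time, where no selection is needed. Finally we follow the resulting worldsheet to later times.

Let $W(\tau,r)$ be the rectangular Euclidean Wilson loop with straight spatial links, and let $\beta=1/T$. It has the spectral representation [9]
$$
W(\tau,r)=\int d\omega\, e^{-\omega\tau}\rho(\omega,r),\qquad \rho\ge0, \tag{1}
$$
and is analytic for $0<\mathrm{Re}\,\tau<\beta$. The time-dependent potential is $V(\tau,r)=-\partial_\tau\ln W$. If a pole of $\rho$ dominates at late real time, $V$ tends to its position along every line $\mathrm{Re}\,\tau=\text{const}$.

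We work at large $N_c$ and large 't Hooft coupling $\lambda$, and set $\pi T=1$ unless $T$ is shown. The black brane metric is
$$
ds^2=-(u^2-u^{-2})\,dt^2+u^2d\vec x^{\,2}+\frac{du^2}{u^2-u^{-2}} . \tag{2}
$$
The horizon is at $u=1$, the singularity at $u=0$, and the boundary is cut off at $u=\Lambda\to\infty$. With $c_0=\Gamma^2(\frac14)/(2\pi)^{3/2}$ and $\varpi=\pi c_0$, we will need the beta integrals
$$
\int_1^\infty\!\frac{du}{\sqrt{u^4-1}}=\frac\varpi2,\qquad
2\int_1^\Lambda\!\frac{u^2du}{\sqrt{u^4-1}}-2\Lambda\to-\frac1{c_0},
$$
$$
\int_0^\pi\!\sqrt{\sin\theta}\,d\theta=\int_{-\infty}^\infty\!\frac{da}{\cosh^{3/2}a}=\frac2{c_0}. \tag{3}
$$
The lemniscate functions are defined by $y=\int_0^{\mathrm{sl}\,y}ds/\sqrt{1-s^4}$ and $\mathrm{cl}\,y=\mathrm{sl}(\varpi/2-y)$. They obey $\mathrm{cl}(iy)=1/\mathrm{cl}\,y$.

We begin with static strings. Their energy is $\frac{\sqrt\lambda}{2\pi}\int\sqrt{(u^4-1)dx^2+du^2}$, and the momentum $C$ conjugate to $x$ is conserved. The equations of motion are solved by
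$$
u^4=1+C^2\cosh^2y,\qquad \frac{dx}{dy}=\frac{C}{2u^3}, \tag{4}
$$
for which the line element under the integral is $C^2\cosh^2y\,dy/2u^3$. The string reaches the boundary as $\mathrm{Re}\,y\to\pm\infty$.

Since $\cosh^2y$ has period $i\pi$, the parameter $y$ may run along any of the contours
$$
\Gamma_n:\quad -\infty\to0\to in\pi\to in\pi+\infty .
$$
For $\mathrm{Re}\,C>0$ we take $u$ on its principal branch, and the solution is regular on all of $\Gamma_n$. Every $n$ gives a saddle point with the same ultraviolet divergence. The distance between its ends is
$$
\ell_n(C)=\frac C2\int_{\Gamma_n}\frac{dy}{u^3}=\ell_0+nP,\qquad
P=\frac{i\pi C}{2}\,{}_2F_1\!\left(\tfrac12,\tfrac34;1;-C^2\right). \tag{5}
$$
With the finite subtraction of [4], the potential at a root of $\ell_n(C)=r$ is
$$
V_n=\frac{\sqrt\lambda}{2\pi}\Big[G_n+Cr+\frac1{c_0}\Big],\qquad
G_n=\frac{C^2}2\int_{\Gamma_n}\frac{\sinh^2y}{u^3}\,dy-2\Lambda . \tag{6}
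$$
The Hamilton-Jacobi relation $dG_n/dC=-\ell_n$ gives $dV_n/dr=\sqrt\lambda\,C/2\pi$. Also $G_n\to-2$ as $C\to0$, which is the value for two straight strings.

The case $n=0$ is the AKT string, with turning point $u_m=(1+C^2)^{1/4}=1/z_{max}$. The case $n=1$ is $V^+$. For $n\ge2$ the string has several turning points, which puts it outside the ansatz of [7]. These strings nevertheless obey the sign condition imposed there, $\mathrm{Im}\,S>0$ at real $C$, because $\mathrm{Im}\,P>0$ for $C>0$.

Let $Q$ be the quadrant $\mathrm{Re}\,C>0$, $\mathrm{Im}\,C<0$. *The equation $\ell_n(C)=r$ has exactly one root $C_n(r)$ in $Q$, for every $r>0$ if $n\ge1$ and for every $r>r_c$ if $n=0$.*

To prove this, note that $\mathrm{Im}\cosh^2y\ge0$ in the two half-strips between $\Gamma_{-1}$ and the line $\mathrm{Im}\,y=-\pi/2$. For $C\in Q$, $u^4$ therefore avoids the negative axis in these half-strips, and $\Gamma_{-1}$ can be moved onto the line:
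$$
\ell_{-1}=\frac C2\int_{-\infty}^\infty\frac{da}{(1-C^2\sinh^2a)^{3/4}},\qquad
\ell_n=\ell_{-1}+(n+1)P . \tag{7}
$$
Thus $\ell_{-1}$ is negative imaginary for $C=-ik$ with $k>0$, and equals $-i/c_0$ at $k=1$. The connection formula for the hypergeometric function gives $P=\varpi/u_m-1/c_0+O(u_m^3)$ near $C=-i$, so there
$$
\ell_n=\frac{(n+1)\varpi}{u_m}-\frac{n+1+i}{c_0}+O(u_m^3). \tag{8}
$$

Now follow the boundary of $Q$ counterclockwise from $C=0$, where $\ell_n=0$.

1. For $C=-ik$ with $k<1$, $P$ is real, so $\mathrm{Im}\,\ell_n<0$.
2. On a small arc around $C=-i$, $\ell_n$ is large and its phase goes from $0$ to $\pi/4$, by Eq. (8).
3. For $k>1$, $u^4$ has phase $-\pi$ on $\Gamma_0$, so $\ell_0$ has phase $\pi/4$. Hence $\ell_n=(n+1)\ell_0-n\ell_{-1}$ has a positive imaginary part.
4. As $|C|\to\infty$, $\ell_0\to0$ and $P\to i\varpi$, so $\ell_n\to in\varpi$.
5. For $C>0$, $0<\ell_0\le r_c$ and $\mathrm{Im}\,P>0$.

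The curve $\ell_n-r$ starts at $-r$, passes through the lower half-plane, crosses the positive axis, and returns to $-r$ without meeting $[0,\infty)$ again. It winds once around the origin, and the argument principle gives exactly one simple root.

At small $C$, Eq. (5) becomes
$$
\ell_n=C\Big[\frac{i\pi n}2-\ln C+O(1)+O(nC^2)\Big]. \tag{9}
$$
For $n\ge1$, iterating this equation produces a small root when $r\to0$ at fixed $n$, and also when $n\to\infty$ at fixed $r$. In both cases the bracket has positive real and imaginary parts, so this root lies in $Q$ and is $C_n$.

The first limit shows that $V_n$ is real at $r=0^+$. Since $\mathrm{Im}\,C_n<0$, it follows that $\mathrm{Im}\,V_n<0$ for all $r>0$. The second limit gives $C_n\simeq2r/i\pi n$ and $G_n\simeq-2-i\pi nC_n^2/4$, and so
$$
\mathrm{Im}\,V_n=-\frac{\kappa\,r^2}{2n}+O\Big(\frac{\ln n}{n^2}\Big),\qquad \kappa=\pi\sqrt\lambda\,T^3 . \tag{10}
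$$
Here $\kappa$ is the heavy quark momentum diffusion coefficient [10]. Every $V_n$ with $n\ge1$ is damped, and the rates accumulate at zero. *Any damped static saddle is therefore more strongly damped than infinitely many others, at every separation.*

The large-$r$ behavior is also explicit. As $r\to\infty$ we have $C_n\to-i$, since $\ell_n$ is bounded elsewhere in $Q$. At $C=-i$, the line $\mathrm{Im}\,y=-\pi/2$ contributes $-1/c_0$ to $G_n$, and each of the $n+1$ remaining vertical segments contributes $i/c_0$, by Eq. (3). We solve Eq. (8) for $u_m$ and integrate $C=-i+iu_m^4/2+O(u_m^8)$ over $r$. With $N=n+1$,
$$
V_n=-\frac{i\sqrt\lambda}{2\pi}\left[r-\frac N{c_0}+\frac{N^4\varpi^4}{6\,[\,r+(N+i)/c_0\,]^3}+O(r^{-7})\right], \tag{11}
$$
$$
\mathrm{Re}\,V_n=-(n+1)^4\,\frac{\pi^3c_0^3\sqrt\lambda}{4\,r^4}+O(r^{-5}). \tag{12}
$$
For $n=0$ and $n=1$ these reproduce [4] and [7], including the factor 16. The margin by which $V^+$ is less damped than $V_0$ is the same as that by which $V_2$ is less damped than $V^+$.

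The integer $n$ has a simple meaning at large $r$. On the vertical part of $\Gamma_n$ one has $u^4=\sin^2\theta+u_m^4\cos^2\theta$, with $y=i\theta$. The string thus forms $n+1$ arches near the singularity and returns to the horizon between them. For $u\ll1$, Eq. (4) gives $u_x^2=u^4-u_m^4$, so each arch is a translate of
$$
\Phi_m(x)=\frac{m}{\mathrm{cl}(mx)},\qquad m\simeq\frac{(n+1)\varpi}{r}. \tag{13}
$$

Since the static solutions do not decide the question, we turn to the Euclidean loop, whose worldsheet is a real surface of least area. Let $d(\tau)$ be the geodesic distance between the two links in the metric
$$
d\hat s^2=(u^4-1)\,d\tau^2+\frac{u^4\,du^2}{u^4-1}. \tag{14}
$$
This is the metric of the $(\tau,u)$ cigar multiplied by $g_{xx}=u^2$.

Any surface spanning the loop meets almost every slice $x=\text{const}$ between the quarks in a curve joining the two links. Since $|\nabla x|\le1/u$ on the surface, its area is at least $r\,d(\tau)$. Conversely, the shortest geodesic times the interval in $x$, closed off by two pieces of the cigar, has area $r\,d(\tau)+O(r^0)$. The least area is therefore $r\,d(\tau)+O(r^0)$.

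Along a geodesic $E=(u^4-1)\,d\tau/d\hat s$ is conserved, and
$$
\frac{du}{d\hat s}=\pm\frac{\sqrt{u^4-u_*^4}}{u^2},\qquad u_*^4=1+E^2 . \tag{15}
$$
By Eq. (3) the subtracted length is $A\equiv d-2\Lambda=-u_*/c_0$. The Hamilton-Jacobi relation $dA=E\,d\tau$, with $\tau\to0$ as $u_*\to\infty$, now gives
$$
c_0\tau=\int_{u_*}^\infty\frac{du}{\sqrt{u^4-1}},\qquad\text{that is,}\qquad u_*=\frac1{\mathrm{sl}(c_0\tau)} . \tag{16}
$$
As a check, the geodesic through the tip, $u_*=1$, has $\tau=\varpi/2c_0=\beta/2$. The relation between $\tau$ and $u_*$ is monotonic, so the geodesic is unique. For $\tau>\beta/2$ it passes on the other side of the tip, with $E<0$, and the second form of Eq. (16) still holds.

The one-loop correction follows without evaluating any new determinant. With $d\sigma=du/\sqrt{u^4-u_*^4}$, the induced metric is
$$
u^2(dx^2+d\sigma^2),\qquad u'^2=u^4-u_*^4,\qquad u''=2u^3 . \tag{17}
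$$
This is exactly the induced metric of the vacuum string of [2] with the same turning point.

The surface lies in the totally geodesic $(\tau,x,u)$ subspace. Its normal connection therefore vanishes, and its normal modes decouple from one another. Each obeys $(-\nabla^2+\mu^2)\xi=0$. The normal component of a Killing vector solves this equation, which determines $\mu^2$:

- Translations in the two transverse directions give $\xi=u$, so $\mu^2=u''/u^3=2$.
- Translations in $\tau$ give $\xi=\sqrt{u^4-1-E^2}/u=u'/u$, so $\mu^2=2-2u_*^4/u^4$.
- The five modes on $S^5$ are massless.

For the fermions we use a result of Hou, Liu and Ren [11]. On a minimal surface in this background, at a fixed point of $S^5$ and with vanishing normal connection, the quadratic Green-Schwarz action describes eight fermions of unit mass coupled only to the induced metric.

All the fluctuation operators, and the cutoff $u\le\Lambda$, thus coincide with those of the vacuum problem. There the classical term $-\sqrt\lambda\,u_*/2\pi c_0$ is multiplied at one loop by $1+a_1/\sqrt\lambda$, with $a_1=-1.33460$ [12]. Corrections to the background enter only at relative order $\lambda^{-3/2}$. Restoring $T$, we arrive at our main result, valid for all $0<\tau<\beta$:
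$$
\ln W(\tau,r)=\frac{\big[\sqrt\lambda+a_1+O(\lambda^{-1/2})\big]\,rT}{2c_0\,\mathrm{sl}(\varpi\tau/\beta)}+O(r^0). \tag{18}
$$
The limit $r\to\infty$ is taken order by order in $1/\sqrt\lambda$. For $\tau\ll\beta$, Eq. (18) reduces to the vacuum result $(\sqrt\lambda+a_1)\,r/2\pi c_0^2\tau$.

Equation (18) also determines the spectral function to exponential accuracy. Put $M=(\sqrt\lambda+a_1)r/2\pi$ and $\omega=ME$. Because $\rho\ge0$, Eq. (1) is inverted by a Legendre transform, $\rho\approx e^{-Ms(E)}$ with $s=A-E\tau$. Using $s'=-\tau$ and Eq. (16),
$$
s''(E)=\frac{1}{2c_0\,(1+E^2)^{3/4}},\qquad s(0)=-\frac1{c_0},\qquad s'(0)=-\frac\beta2 . \tag{19}
$$
This exponent is analytic in the strip $|\mathrm{Im}\,E|<1$ and has branch points at $E=\pm i$. At leading order in $\lambda$ the lower one is at $\omega=-i\sqrt\lambda\,r/2\pi$, which is the linear term of the AKT potential.

We now continue to real time along $\tau=\beta/2+it$, as is done for heavy two-point functions in [13]. As usual in a saddle-point calculation, we continue the leading exponent. This is legitimate as long as zeros of $W$ do not accumulate on the path. Equation (16) gives $u_*=\mathrm{cl}(c_0t)$, and the potential $V=ME=-(M/c_0)\,du_*/d\tau$ becomes
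$$
V=-\frac{i\pi}{2}\big(\sqrt\lambda+a_1\big)\,T^2r\,\sqrt{1-\mathrm{cl}^4(\varpi t/\beta)}+O(r^0),\qquad 0\le t<\frac\beta2 . \tag{20}
$$
No root has been chosen here, and the absorptive sign has not been imposed. The damping rate rises monotonically from zero. It has 91% of its limiting value at $t=\beta/4$, where $\mathrm{cl}^2=\sqrt2-1$. Its classical part reaches the AKT slope at the finite time $t=\beta/2$.

For these times $E$ is imaginary. Away from the quark lines the worldsheet is a real spacelike surface that crosses the interior of the two-sided black hole, like those studied in [14]. At $t=\beta/2$ its turning point reaches the singularity, and the finite value of $r$ can no longer be ignored.

Inside the horizon the Schwarzschild time, which we call $\eta$, is a spatial coordinate. A graph $u(\eta,x)$ has area density
$$
\Big[1-u^4-u_x^2-\frac{u^4u_\eta^2}{1-u^4}\Big]^{1/2}\simeq1-\frac12\big(u_x^2+u^4+u^4u_\eta^2\big)\qquad(u\ll1), \tag{21}
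$$
and so near the singularity it obeys
$$
\mathcal D[u]\equiv u_{xx}+u^4u_{\eta\eta}+2u^3(u_\eta^2-1)=0 . \tag{22}
$$
Just before $t=\beta/2$ we have $u_*\simeq c_0(\beta/2-t)$. For $u_*\ll u\ll1$ the solution found above is then
$$
|\eta|=u-\frac{u_*}{2c_0}=u+\frac12\Big(t-\frac\beta2\Big).
$$

The worldsheet must also climb to the boundary at the quark lines. It does so through complex layers that we have not solved for. *We assume that the edges of the worldsheet act on its interior only by fixing $u=\delta$ on the boundary of the rectangle*
$$
|x|\le\frac r2,\qquad |\eta|\le h=\delta+\frac12\Big(t-\frac\beta2\Big),\qquad\text{where}\quad \frac1r\ll\delta\ll\frac1{\sqrt r}. \tag{23}
$$
The remaining analysis concerns this boundary value problem. It uses the strong maximum principle, Hopf's lemma and standard elliptic estimates [15].

We first show that the real solution persists for all $h$. For $h\ll\delta$ it is a small perturbation of $u=\delta$, with $|u_\eta|<1$. Three bounds hold as $h$ grows.

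First, $u\le\delta$, because at an interior maximum Eq. (22) would give $2u^3\le0$.

Second, the arches $\Phi_m$ of Eq. (13) solve Eq. (22) and lie below $u$ for small $m$. As $m$ increases they cannot touch $u$ at an interior point. Hence
$$
u\ge\Phi_{m_1},\qquad\text{where}\quad \Phi_{m_1}(r/2)=\delta,\qquad m_1=\frac\varpi r\Big[1+O\Big(\frac1{\delta r}\Big)\Big]. \tag{24}
$$
The worldsheet therefore never reaches the singularity.

Third, $|u_\eta|<1$. The functions $\text{const}\pm\eta$ solve Eq. (22). Sliding them up from below and applying Hopf's lemma gives the bound at $\eta=\pm h$, while $u_\eta=0$ at $x=\pm r/2$. In the interior $v=u_\eta$ obeys
$$
v_{xx}+u^4v_{\eta\eta}+8u^3v\,v_\eta=6u^2v\,(1-v)(1+v).
$$
This is a homogeneous linear elliptic equation for either of $1\pm v$, so neither can develop a zero.

Now take the second variation of $\frac12\int(u_x^2+u^4+u^4u_\eta^2)$ in a direction $\varphi$ that vanishes on the boundary. Subtract the divergence $\partial_x(u_x\varphi^2/u)+\partial_\eta(u^3u_\eta\varphi^2)$ and use Eq. (22). The result is
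$$
\int d\eta\,dx\left[\Big(\varphi_x-\frac{u_x}u\varphi\Big)^2+\big(u^2\varphi_\eta+3uu_\eta\varphi\big)^2+4u^2(1-u_\eta^2)\varphi^2\right]>0 . \tag{25}
$$
The linearized problem is thus always invertible. Together with the three bounds, this continues the solution uniquely to all $h$. In particular it meets no branch point like the one at $r_c$.

To identify the solution at fixed $t>\beta/2$ we need an upper bound matching Eq. (24). Let $\psi=1/\mathrm{cl}$, so that $\psi'^2=\psi^4-1$, and define
$$
w=\frac1q\,\psi\Big(\frac{\gamma x}{q}\Big),\qquad \gamma^2=1-\epsilon, \tag{26}
$$
with $w=\infty$ beyond the first pole. Fix any $h_1<\frac12(t-\beta/2)$. Choose a smooth $q(\eta)$ that equals $\gamma r/\varpi$ for $|\eta|\le h_1$ and decreases to $1/2\delta$ at $|\eta|=h$, with $q'$ and $q''$ of order $r$.

Where $w$ is finite, the argument of $\psi$ is smaller than $\varpi/2<1.32$ in modulus. From $\psi\ge1$, $|\psi'|\le\psi^2$ and $\psi''=2\psi^3$ we get $|\partial_qw|\le3w^2$ and $|\partial_q^2w|\le11w^3$. Wherever $w\le\delta$, it follows that
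$$
\mathcal D[w]\le w^3\big(-2\epsilon+29\,\delta^4q'^2+3\,\delta^3|q''|\big)<0 \tag{27}
$$
for a suitable $\epsilon=O(\delta^4r^2)$. By Eq. (23), this $\epsilon$ vanishes as $r\to\infty$.

Replace $q$ by $\theta q+(1-\theta)/2\delta$ and raise $\theta$ from 0 to 1. Equation (27) holds throughout. Initially $w\ge2\delta>u$ everywhere, and on the boundary of the rectangle this remains true for all $\theta$. At a first interior contact we would have $w=u\le\delta$ and $\mathcal D[w]\ge\mathcal D[u]=0$, contradicting Eq. (27). Hence $u\le w$.

Combining this with Eq. (24), for $|\eta|\le h_1$ and fixed $|x|/r<\frac12$,
$$
u(\eta,x)=\frac{\varpi}{r}\,\frac{1+o(1)}{\mathrm{cl}(\varpi x/r)}\qquad(r\to\infty). \tag{28}
$$
This is the single arch of Eq. (13) with $n=0$, whose turning point is the AKT value $z_{max}=r/\pi c_0$. The worldsheet does not return to the horizon between the quarks, as $V^+$ and all higher members of the tower do. Its area density tends to one, so the classical damping rate stays at $\frac\pi2\sqrt\lambda\,T^2r$ after $t=\beta/2$.

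To summarize, the two known complex strings belong to an infinite tower with no least damped member, so the potential cannot be fixed by comparing static damping rates. We have instead obtained the thermal Wilson loop at large separation in closed form through one loop, Eq. (18), together with its spectral function and the onset of absorption, Eqs. (19) and (20). These results derive the linear imaginary part proposed in [4], including its sign, from a real minimal surface. The further conclusion that the worldsheet settles on $n=0$, and hence that the tail in Eq. (12) carries no factor 16, depends on the matching assumption (23). We have not excluded that other members of the tower are switched on at later times by a Stokes phenomenon, and we have not determined the dominant saddle at intermediate $r$.
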